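\documentclass{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}

\newtheorem{theorema}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{remark}
\newtheorem*{remarks}{Remarks}
\newtheorem{definition}{Definition}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\HH}{\mathbb H}
\newcommand{\g}{\mathfrak g}
\newcommand{\im}{\operatorname{Im}}

\begin{document}

\title[Complete toric hyperk\"ahler manifolds]
{A short proof of the classification of complete toric hyperk\"ahler manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Bielawski's theorem that a complete connected
hyperk\"ahler $4n$-manifold of finite topological type, with an effective
tri-Hamiltonian action of $\R^p\times T^{n-p}$, is a hyperk\"ahler quotient of
a flat space by an abelian group. The theorem of Schoen and Yau on conformally
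flat manifolds, on which the original proof rests, is replaced by an elementary
lemma about harmonic functions on star-shaped domains in $\R^3$. We also show
that, for manifolds which are not simply connected, the product metric in the
original statement must be allowed a twist.
\end{abstract}

\maketitle

The gravitational instantons of Gibbons and Hawking \cite{GH} are built from
positive harmonic functions on $\R^3$ with finitely many poles. Their analogues
in dimension $4n$ are the hyperk\"ahler manifolds with a tri-Hamiltonian action
of an $n$-dimensional abelian group. Locally, such a metric is described by a
positive definite matrix $\Phi$ of functions on $\R^3\otimes\R^n$ satisfying
linear differential equations \cite{LR,HKLR,PP}. Complete examples arise as
hyperk\"ahler quotients of flat spaces, and were studied by Bielawski and Dancer
\cite{BD}.

Bielawski \cite{Bi} proved that there are no other complete examples of finite
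topological type, that is, with finite Betti numbers. Building on his work,
Swann \cite{Sw} treated infinite topological type in dimension four, and Dancer
and Swann \cite{DS} treated it in all dimensions. The main difficulty is to show
that the moment map is onto and separates orbits. In \cite{Bi} this takes
several steps. The problem is reduced to torus actions, and the moment map is
shown to induce a local homeomorphism of the orbit space, singular orbits
included. The metric on $3$-dimensional slices of the orbit space is then
deformed to a complete conformally flat metric of nonnegative scalar curvature,
to which the results of Schoen and Yau \cite{SY} on developing maps are applied.
Our purpose is to give a proof which needs none of these steps.

\begin{definition}
An action of an abelian Lie group $G$ on a hyperk\"ahler manifold is
\emph{tri-Hamiltonian} if it preserves the hyperk\"ahler structure and comes with
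a $G$-invariant moment map $\mu=(\mu_1,\mu_2,\mu_3)$ for the three K\"ahler
forms. An \emph{isomorphism} of such $G$-manifolds is an equivariant
triholomorphic isometry which intertwines the moment maps.
\end{definition}

We shall prove the classification in the following form.

\begin{theorema}\label{main}
Suppose that $G=\R^p\times T^{n-p}$ has an effective tri-Hamiltonian action on a
complete connected hyperk\"ahler manifold $M^{4n}$ with finite Betti numbers.
Then $M$ is isomorphic to a hyperk\"ahler quotient of a flat quaternionic vector
space by an abelian group. More precisely:
\begin{itemize}
\item[(i)] If $\pi_1(M)=1$ and $p=0$, the quotient is one of $\HH^d\times\HH^m$
by $T^{d-n}\times\R^m$, with $m\leq n$.
\item[(ii)] If $\pi_1(M)=1$ and $p>0$, then $M\simeq N\times\HH^p$, where
$N^{4(n-p)}$ is as in {\rm (i)}.
\item[(iii)] If $\pi_1(M)\neq1$, then $M\simeq(M_1\times\HH^l)/\Gamma$, where
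$1\leq l\leq n-p$ and $M_1^{4(n-l)}$ is as in {\rm (i)} or {\rm (ii)}. Here
$\Gamma$ is a lattice in $\R^l$, acting on $\HH^l$ by translations and on $M_1$
through a homomorphism $\tau:\Gamma\to T^{n-p-l}$. In particular $M$ is
equivariantly diffeomorphic, and locally isometric, to the product of $M_1$ and
the flat manifold $\HH^l/\Gamma\cong(S^1\times\R^3)^l$.
\end{itemize}
\end{theorema}

\begin{remarks}
1. In (i), $T^{d-n}$ is a subtorus of the diagonal torus $T^d\subset Sp(d)$. The
group $\R^m$ translates the real parts of $\HH^m$ and acts on $\HH^d$ through a
linear injection $\R^m\to\operatorname{Lie}(T^d)$. The action on the level set
is free, so the level set is smooth. In (ii) and (iii), $G$ is identified, by a
suitable isomorphism, with the group which naturally acts on the right-hand
side.

2. Part (iii) is stated in \cite{Bi} as a product decomposition, without $\tau$.
This is correct for the underlying $G$-manifold, but for the metric $\tau$ cannot
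be omitted. Indeed, divide $\HH^2$ by the group $\Z$ generated by
$(q,h)\mapsto(-q,h+1)$. The quotient satisfies the hypotheses, with
$G=(S^1\times\R)/\Z\simeq T^2$ rotating $q$ and translating $h$. It is flat and
has nontrivial holonomy, whereas a flat Riemannian product of a simply connected
manifold and $\HH^l/\Gamma$ has trivial holonomy.
\end{remarks}

The proof runs as follows. We discard the singular orbits and try to lift
straight segments from $\R^3\otimes\R^n$ horizontally to $M$. Within a small ball
in a subspace $x+\R^3\otimes v$, the radii which can be lifted fill a star-shaped
domain $\Omega$, on which the trace of $\Phi$ is a positive harmonic function
$h$. The new observation is that the radial average $\int_0^1h(ty)\,dt$ is again
harmonic, and that completeness forces it to tend to $+\infty$ wherever lifting
fails. It is therefore superharmonic on the whole ball. The Riesz decomposition
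then bounds $h$ by a multiple of the inverse distance to $\partial\Omega$, so the
shortest radius that fails to lift has a partial lift of finite length, which is
absurd. This use of the Riesz decomposition is taken from \cite[\S5]{Bi}, where
the existence of a superharmonic function with the required poles is deduced
from \cite{SY}.

It follows that $M$ is a principal $G$-bundle away from a set of codimension at
least $3$. As in \cite{Bi}, we find $\Phi$ by restricting it to $3$-dimensional
subspaces and compare the result with the quotients of \cite{BD}. No result of
\cite{Bi,BD,Sw,DS} is assumed. The only potential theory we use consists of the
classical theorems of Riesz, B\^ocher and Liouville.

\section{The local form of the metric}\label{local}

The formulas of this section are well known \cite{LR,HKLR,PP}, and we include
their short derivation. Throughout the paper $M$ and $G$ are as in Theorem
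\ref{main}. The complex structures satisfy $I_1I_2=I_3$, and
$\omega_a=g(I_a\cdot,\cdot)$. The moment map takes values in
\[
E=\R^3\otimes\g^*=\operatorname{Hom}(\g,\R^3).
\]
For $u\in\g$ let $X_u$ be the corresponding Killing field and let
$\mu^u:M\to\R^3$ be the corresponding component of $\mu$, so that
$d\mu^u_a=g(I_aX_u,\cdot)$.

Put $\mathcal V_z=\{X_u(z);\,u\in\g\}$ for $z\in M$. Invariance of $\mu$ means
that $g(I_aX_u,X_w)=0$. Hence $\mathcal V_z$, $I_1\mathcal V_z$,
$I_2\mathcal V_z$, $I_3\mathcal V_z$ are mutually orthogonal. On the open set
$M^0$ where $\dim\mathcal V_z=n$ they span the tangent space, and $\mu$ is a
submersion with $\ker d\mu=\mathcal V$. Invariant functions on $M^0$ are
therefore locally functions of $\mu$. We call $\mathcal V^\perp$ the
\emph{horizontal} distribution.

Fix a basis $e_1,\dots,e_n$ of $\g$ and write $x_i^a=\mu_a^{e_i}$. On $M^0$ let
$\Phi=(\Phi^{ij})$ be the inverse of the matrix $g(X_{e_i},X_{e_j})$.
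Invariantly, $\Phi$ takes values in $S^2\g$, and is a positive definite form on
$\g^*$. Let $\theta^i$ be the $1$-forms which vanish on horizontal vectors and
satisfy $\theta^i(X_{e_j})=\delta^i_j$. Evaluation on the frame
$X_{e_i},I_aX_{e_i}$ gives
\begin{equation}\label{metric}
g=\sum_a\Phi^{ij}dx^a_i\,dx^a_j+(\Phi^{-1})_{ij}\theta^i\theta^j,\qquad
\omega_a=\theta^i\wedge dx^a_i+\Phi^{ij}dx^b_i\wedge dx^c_j.
\end{equation}
Here $(a,b,c)$ is a cyclic permutation of $(1,2,3)$, and $i,j$ are summed.

The forms $d\theta^i$ are basic. Write $\partial_a^k=\partial/\partial x^a_k$ and
sort the terms of the equation $d\omega_a=0$ by the upper indices of the
$dx$'s. The terms of type $(b,b,c)$ show that $\partial_b^k\Phi^{ij}$ is symmetric
in $i,j,k$. Those of types $(a,b,b)$ and $(a,b,c)$ show that
\begin{equation}\label{curv}
d\theta^k=-\sum_a\partial_a^k\Phi^{ij}\,dx^b_i\wedge dx^c_j.
\end{equation}
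By the symmetry just noted, the terms of type $(1,2,3)$ in $d(d\theta^k)=0$ give
$\sum_a\partial_a^k\partial_a^l\Phi^{ij}=0$. Consequently $\Phi$ is
\emph{polyharmonic}: for $x\in E$ and $v\in\g^*$, the locally defined function
$y\mapsto\Phi(x+y\otimes v)$ of $y\in\R^3$ is harmonic.

We also see from \eqref{metric} that a horizontal curve over a curve $x(t)$ in
$E$ has
\begin{equation}\label{length}
\text{length}\ \leq\ \int\sqrt{\operatorname{tr}\Phi}\;|\dot x|\,dt.
\end{equation}

We shall use two actions on $\HH$, with $I_1,I_2,I_3$ given by left
multiplication by $\mathbf i,\mathbf j,\mathbf k$. The action of $\R$ by real
translations has moment map $\im q$, and $\Phi=1$. The circle action
$q\mapsto qe^{\mathbf it}$ has moment map $\phi(q)=-\frac12q\mathbf i\bar q$. The
map $\phi$ is onto $\im\HH=\R^3$, its fibres are the orbits, and
$\Phi^{-1}=|q|^2=2|\phi(q)|$.

\section{Stabilizers and flats}\label{stab}

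Call $u\in\g$ \emph{primitive} if $t\mapsto\exp(tu)$ has least period $2\pi$. The
first lemma is the usual description of the isotropy representation (cf.\
\cite[\S4]{Bi}, \cite{DS}). It does not require the action to be proper.

\begin{lemma}\label{isotropy}
The stabilizer $G_z$ of a point $z\in M$ is a torus, of dimension $\nu$ say. There
are primitive vectors $b_1,\dots,b_\nu$, forming a $\Z$-basis of its lattice, and
a splitting $T_zM=\HH^{n-\nu}\oplus\HH^\nu$ with
$\mathcal V_z\subset\HH^{n-\nu}$, in which $\exp(\sum t_jb_j)$ acts by
\[
(q',q)\mapsto(q',q_1e^{\mathbf it_1},\dots,q_\nu e^{\mathbf it_\nu}).
\]
In particular $G$ acts freely on $M^0$.
\end{lemma}

\begin{proof}
Let $\nu=\dim G_z$. Since $G$ acts effectively by isometries, $G_z$ acts
faithfully on $T_zM$. It fixes the quaternionic span $\HH^{n-\nu}$ of
$\mathcal V_z$ pointwise, and so injects into $Sp(\nu)$. As $Sp(\nu)$ has rank
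$\nu$, the identity component of $G_z$ maps onto a maximal torus. A maximal torus
is its own centralizer, so it is the image of all of $G_z$. Finally, it is
conjugate to the diagonal torus.
\end{proof}

Use $\xi=(q',q)$ as normal coordinates at $z$, and let $u=\sum c_jb_j$. In these
coordinates $X_u=(0,c_1q_1\mathbf i,\dots,c_\nu q_\nu\mathbf i)$, while $g$ and
$\omega_a$ are constant up to $O(|\xi|)$. The map $\mu^u$ is constant on
$\{q=0\}$. Integrating $d\mu^u$ along $t\mapsto(q',tq)$, we obtain the second of
the expansions
\begin{equation}\label{taylor}
\begin{aligned}
|X_u|^2&=\sum c_j^2|q_j|^2+O(|\xi||q|^2),\\
\mu^u-\mu^u(z)&=\sum c_j\phi(q_j)+O(|\xi||q|^2).
\end{aligned}
\end{equation}

\begin{lemma}\label{pole}
Let $u$ be primitive with $X_u(z)=0$, and put $r=|\mu^u-\mu^u(z)|$.
\begin{itemize}
\item[(a)] If $\nu=1$, then $2r\Phi\to u\otimes u$ as we approach $z$ within
$M^0$.
\item[(b)] If $|X_u|^2\leq2r$ near $z$, then $u=\pm b_j$ for some $j$.
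\end{itemize}
\end{lemma}

\begin{proof}
(a) By \eqref{taylor}, $2r/|X_u|^2\to1$. Take $e_1=u$. Since $X_u$ points along
the second summand of $T_zM$, the Gram matrix of
$X_u/|X_u|,X_{e_2},\dots,X_{e_n}$ tends to an invertible block diagonal matrix
with first block $1$. Inverting it, we find $|X_u|^2\Phi\to u\otimes u$.

(b) Suppose that two of the $c_j$ are nonzero. As $\phi$ is onto, we can choose
$q$ with $\sum c_j\phi(q_j)=0$ and $\sum c_j^2|q_j|^2>0$. At the point $(0,tq)$ we
then have $r=O(t^3)$, while $|X_u|^2$ has exact order $t^2$. This contradicts the
assumption.
\end{proof}

Let $\mathcal F$ be the set of all codimension $4$ components of zero sets of the
fields $X_u$, with $u$ primitive. These are closed $G$-invariant submanifolds,
with quaternionic, hence oriented, normal bundles. By Lemma \ref{isotropy},
exactly $\nu$ of them pass through $z$. The $j$-th is given locally by $q_j=0$ and
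belongs to $u=\pm b_j$. Thus $M\setminus M^0$ is the union of the members of
$\mathcal F$. The next lemma is our only use of the Betti numbers.

\begin{lemma}
The set $\mathcal F$ is finite.
\end{lemma}

\begin{proof}
Let $T=T^{n-p}$; it contains every stabilizer. The spectral sequence of the Borel
fibration, with $E_2=H^*(BT)\otimes H^*(M)$, shows that $H^4_T(M;\R)$ is
finite-dimensional. Each $F\in\mathcal F$ has an equivariant Thom class $[F]$ in
this space (see \cite{AB}). Restrict it to
$H^*_{G_z}(\{z\};\R)=\R[t_1,\dots,t_\nu]$. We get $0$ if $z\notin F$, and the
Euler class $\pm t_j^2$ of the normal space if $F$ is locally $\{q_j=0\}$. Taking
$z\in F$, we see that $[F]$ has coefficient zero in every linear relation among
these classes. They are therefore linearly independent.
\end{proof}

If $F\in\mathcal F$ belongs to $u$, then $\mu^u$ has a constant value $\lambda$
on $F$. Thus $\mu(F)$ lies in the \emph{flat} $\{x\in E;\,x(u)=\lambda\}$, an
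affine subspace of codimension $3$. Let
\[
H_k=\{x\in E;\ x(u_k)=\lambda_k\},\qquad k=1,\dots,d',
\]
be the distinct flats obtained in this way, and put
\[
r_k(x)=|x(u_k)-\lambda_k|,\qquad E'=E\setminus\bigcup H_k,\qquad
M'=\mu^{-1}(E')\subset M^0.
\]

By general position, if we remove from a connected Riemannian manifold a closed
set which is a finite union of submanifolds of codimension at least $3$, then the
remainder is dense and connected, and has the same fundamental group and the same
distance function. This applies to $E'\subset E$, so $E'$ is simply connected. It
also applies to $M'\subset M$, because $\mu$ is a submersion on $M^0$.

\section{Harmonic functions on star-shaped domains}\label{star}

We recall two facts (see \cite[Chapters 3 and 4]{AG}). Let $D\subset\R^3$ be an
open ball. A continuous function $U:D\to(0,+\infty]$, not identically $+\infty$,
is superharmonic if its value at each point is at least its mean over all
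sufficiently small spheres about that point. In that case
$\sigma=-\Delta U/4\pi$ is a nonnegative Radon measure, and the theorem of Riesz
says that, on any ball $D_1$ with $\overline{D_1}\subset D$,
\begin{equation}\label{riesz}
U(y)=\int_{D_1}\frac{d\sigma(y')}{|y-y'|}+(\text{a harmonic function}).
\end{equation}

The following lemma is the heart of the proof.

\begin{lemma}\label{key}
Let $D\subset\R^3$ be an open ball centred at $0$, let $\Omega\subset D$ be an
open neighbourhood of $0$ which is star-shaped about $0$, and let $h>0$ be
harmonic on $\Omega$. Suppose that
\begin{equation}\label{infinite}
\int_0^1\sqrt{h(ty)}\,dt=+\infty
\end{equation}
for every $y\in D\setminus\Omega$ such that $ty\in\Omega$ for $0\leq t<1$. Then
$\Omega=D$.
\end{lemma}

\begin{proof}
Let $Z=D\setminus\Omega$. Dilations preserve harmonicity, so
\[
W(y)=\int_0^1h(ty)\,dt
\]
is positive and harmonic on $\Omega$. Suppose that $y_j\in\Omega$ tend to
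$y\in Z$, and let $t_0y$ be the first point of the segment $[0,y]$ which lies in
$Z$. By Fatou's lemma,
\[
\liminf W(y_j)\geq\int_0^{t_0}h(ty)\,dt,
\]
and this integral is infinite by \eqref{infinite} for $t_0y$ and the
Cauchy--Schwarz inequality. Hence the function $U$ equal to $h+W$ on $\Omega$ and
to $+\infty$ on $Z$ is continuous. It is superharmonic, since the mean value
inequality is trivial at points of $Z$. Its measure $\sigma$ vanishes on
$\Omega$.

If $Z\neq\emptyset$, let $y_0$ be a point of $Z$ nearest to $0$. Then
$|ty_0-y'|\geq(1-t)|y_0|$ for all $y'\in Z$. Applying \eqref{riesz} on a ball
$D_1$ containing $[0,y_0]$, we get
\[
h(ty_0)\leq U(ty_0)\leq\frac{C}{1-t},\qquad 0\leq t<1.
\]
This contradicts \eqref{infinite} for $y_0$.
\end{proof}

\begin{proposition}\label{bundle}
The map $\mu:M'\to E'$ is a principal $G$-bundle.
\end{proposition}

\begin{proof}
Fix $z\in M'$, $v\in\g^*$ and a ball $D\subset\R^3$ about $0$ with
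$\mu(z)+D\otimes v\subset E'$. For $y\in D$ consider the horizontal vector field
on $M'$ which $d\mu$ maps to $y\otimes v$. Let $\Omega$ be the set of those $y$
for which its integral curve from $z$ exists up to time $1$, and let $\gamma(y)$
be the endpoint. The field depends linearly on $y$. Hence $\Omega$ is open and
star-shaped, $\gamma$ is smooth, and the integral curve is $t\mapsto\gamma(ty)$.
Since $\mu(\gamma(y))=\mu(z)+y\otimes v$ and $\Phi$ is polyharmonic,
$h=\operatorname{tr}\Phi\circ\gamma$ is a positive harmonic function on $\Omega$.

Let $y\in D$ be such that $ty\in\Omega$ for $0\leq t<1$ and the integral in
\eqref{infinite} is finite. By \eqref{length} the curve $\gamma(ty)$ has finite
length, so it converges in the complete manifold $M$ as $t\to1$. The limit lies
over $E'$, hence in $M'$. The integral curve therefore continues, and
$y\in\Omega$. Thus Lemma \ref{key} applies, and $\Omega=D$.

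The ball $D$ depends only on $\mu(z)$ and $v$. Subdividing, we conclude that
every compact segment in $E'$ with direction of the form $y\otimes v$ has a
horizontal lift from every point over its initial point.

Let $v^1,\dots,v^n$ be a basis of $\g^*$. Each $x\in E'$ has a neighbourhood
$P=\{x+\sum y_i\otimes v^i;\,|y_i|<\epsilon\}$ in $E'$. Lifting the $n$ segments
$y_i\otimes v^i$ one after another defines a diffeomorphism
$\mu^{-1}(x)\times P\to\mu^{-1}(P)$, whose inverse lifts them backwards. So
$\mu:M'\to E'$ is a fibre bundle. Its fibres are connected, because $M'$ is
connected and $E'$ is simply connected. The orbits of $G$ are free and open in
the fibres, so each fibre is a single free orbit.
\end{proof}

\section{The global form of the metric}\label{global}

By Proposition \ref{bundle}, $\Phi$ is a function on $E'$, the form
$\theta=\sum\theta^ie_i$ is a principal connection, and all smooth paths in $E'$
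lift horizontally.

We shall use B\^ocher's theorem, that a positive harmonic function on a punctured
ball about $0\in\R^3$ is the sum of $c/|y|$ and a function harmonic on the whole
ball, and Liouville's theorem, that a harmonic function on $\R^3$ which is
bounded below is constant \cite[Chapter 3]{ABR}. They apply to $\Phi$ through the
positive functions $\Phi(\alpha,\alpha)$, $0\neq\alpha\in\g^*$.

\begin{proposition}\label{formula}
After renumbering the flats, there are $d\leq d'$ and a constant positive
semidefinite $B\in S^2\g$ such that
\begin{equation}\label{Phi}
\Phi=B+\sum_{k=1}^d\frac{u_k\otimes u_k}{2r_k}.
\end{equation}
\end{proposition}

\begin{proof}
Fix a nonempty connected open set $\mathcal C\subset\g^*\setminus\{0\}$ on which
no $u_k$ vanishes. Let $H_k^\circ$ be the set of points of $H_k$ lying on no
other flat. It is connected and dense in $H_k$, since any other flat meets $H_k$
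in codimension $3$ or not at all. For $x\in H_k^\circ$ and $v\in\mathcal C$ we
have $r_k(x+y\otimes v)=|v(u_k)||y|$, and B\^ocher's theorem gives
\[
\Phi(x+y\otimes v)=\frac{C_k(x,v)}{2r_k}+(\text{a function harmonic near }y=0).
\]
The coefficient $C_k(x,v)\in S^2\g$ is continuous in $(x,v)$, because it can be
computed from the flux of $\nabla_y\Phi$ through a small sphere.

Along a ray $x+ty\otimes v$ we have $\Phi=O(1/t)$ as $t\to0$. By \eqref{length},
a horizontal lift of the ray converges to a point $z\in\mu^{-1}(x)$. Each vector
$b_j$ at $z$ gives a flat through $x$, which can only be $H_k$. So either
$z\in M^0$, or $G_z$ is the circle generated by $u_k$. In the first case $\Phi$ is
bounded near $z$, and $C_k(x,v)=0$. In the second case
$C_k(x,v)=u_k\otimes u_k$, by Lemma \ref{pole}(a). By continuity, $C_k$ is
constant on $H_k^\circ\times\mathcal C$. Number the flats so that $C_k\neq0$
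exactly for $k\leq d$, and define a function $B$ on $E'$ by \eqref{Phi}.

Let $v\in\mathcal C$. For $x$ in a dense subset of $E$, the subspace
$x+\R^3\otimes v$ meets each $H_k$ in a single point, lying in $H_k^\circ$. The
restriction of $B$ to such a subspace extends harmonically to all of it. Since
$\Phi>0$ and the sum in \eqref{Phi} tends to $0$ at infinity, Liouville's theorem
shows that this restriction is a positive semidefinite constant. By continuity,
$dB$ vanishes everywhere on the vectors $y\otimes v$ with $v\in\mathcal C$. These
span $E$, so $B$ is constant.
\end{proof}

The next fact will make the hyperk\"ahler quotient smooth.

\begin{proposition}\label{basis}
Let $x\in E$ and $J=\{k\leq d;\,x\in H_k\}$. Then the homomorphism $T^J\to G$,
$(e^{\mathbf it_k})\mapsto\exp(\sum t_ku_k)$, is injective.
\end{proposition}

\begin{proof}
Choose $\eta\in E$ with $\eta(u_k)\neq0$ for all $k\leq d'$. For small $t>0$ we
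have $x+t\eta\in E'$, and $\Phi(x+t\eta)=O(1/t)$ by \eqref{Phi}. As before, a
horizontal lift of this ray converges to a point $z\in\mu^{-1}(x)$.

Let $k\in J$. Evaluating the inequality $\Phi\geq u_k\otimes u_k/2r_k$ on the
covector $\Phi^{-1}u_k$ gives $|X_{u_k}|^2\geq|X_{u_k}|^4/2r_k$. Thus
$|X_{u_k}|^2\leq2r_k\circ\mu$ on $M'$, and by density on $M$. So $X_{u_k}(z)=0$,
and Lemma \ref{pole}(b) shows that $u_k=\pm b_j$ for some $j$. Distinct flats
through $x$ give distinct $j$. Hence the $u_k$, $k\in J$, are part of a
$\Z$-basis of the lattice of the torus $G_z$.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{proofs}

\emph{The data.} Let $\mathfrak t_0$ be the span of $u_1,\dots,u_d$, numbered so
that $u_1,\dots,u_s$ is a basis of it. The flats $H_1,\dots,H_s$ have a common
point. By Proposition \ref{basis}, $u_1,\dots,u_s$ therefore identify $T^s$ with
a subtorus $T_0\subset G$, whose Lie algebra is $\mathfrak t_0$.

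On the annihilator of $\mathfrak t_0$ the form $B$ equals $\Phi$, and so is
positive definite. Let $\alpha_1,\dots,\alpha_{n-s}$ be a $B$-orthonormal basis of
this annihilator. The vectors $B\alpha_j\in\g$ span a complement to
$\mathfrak t_0$, and $B-\sum B\alpha_j\otimes B\alpha_j$ is a positive
semidefinite element of $S^2\mathfrak t_0$. Hence
\[
B=\sum_{j=1}^{m'}w_j\otimes w_j,\qquad m'=m+n-s,
\]
where $w_1,\dots,w_m$ are linearly independent vectors in $\mathfrak t_0$ and the
remaining $w_j$ are a basis of a complement to $\mathfrak t_0$. In particular
$m\leq s$.

\medskip
\emph{The quotient} (cf.\ \cite{BD}). The group $A=T^d\times\R^{m'}$ acts properly
on $\HH^d\times\HH^{m'}$, by the product of the actions described at the end of
section \ref{local}. Let $K$ be the kernel of the surjective homomorphism
\[
\beta:A\to G,\qquad
\beta(e^{\mathbf it},a)=\exp\Bigl(\sum t_ku_k+\sum a_jw_j\Bigr).
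\]
Take $(\phi(q_k)+\lambda_k,\im h_j)$ as the moment map of $A$. The zero set $Y$ of
the induced moment map of $K$ consists of the points $(q,h)$ for which there is
an $x\in E$, necessarily unique, with
\begin{equation}\label{level}
\phi(q_k)=x(u_k)-\lambda_k\quad(k\leq d),\qquad \im h_j=x(w_j)\quad(j\leq m').
\end{equation}
The stabilizer of such a point in $A$ is the torus $T^J$ of Proposition
\ref{basis}. So $K$ acts freely and properly on $Y$. By the hyperk\"ahler quotient
construction \cite{HKLR}, $Y$ is then a submanifold, $Q=Y/K$ is a hyperk\"ahler
$4n$-manifold, and $Y\to Q$ is a Riemannian submersion. As $Y$ is closed in a
Euclidean space, $Q$ is complete. The group $G=A/K$ acts on $Q$ with moment map
$x$.

For each $x\in E$ the solutions of \eqref{level} form one $A$-orbit. So the part
$Q'$ of $Q$ over $E'$ is a principal $G$-bundle, and in particular is connected.
Each locus $\{q_k=0\}\subset Q$ is a hyperk\"ahler quotient of
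$\HH^{d-1}\times\HH^{m'}$ by $K$, and so has codimension $4$. Away from these loci
$G$ acts freely and $x$ is a submersion. Thus $Q\setminus Q'$ is a finite union of
submanifolds of codimension at least $3$, and $Q$ is connected.

The inner product $g(X_u,X_w)$ on $\g$ at a point of $Q'$ is the quotient of the
corresponding inner product on $\operatorname{Lie}(A)$. Dualizing, we find that
the matrix $\Phi$ of $Q$ is
\[
\sum_{k=1}^d\frac{u_k\otimes u_k}{|q_k|^2}+\sum_{j=1}^{m'}w_j\otimes w_j.
\]
Since $|q_k|^2=2r_k$ by \eqref{level}, this coincides with \eqref{Phi}.

\medskip
\emph{The isomorphism.} By \eqref{curv}, the connections on the principal
$G$-bundles $M'$ and $Q'$ have the same curvature. Since $G$ is abelian, the
bundle of fibrewise $G$-isomorphisms from $M'$ to $Q'$ is flat. It has a parallel
section, because $E'$ is simply connected. We obtain an equivariant diffeomorphism
$f:M'\to Q'$ which preserves the moment map and $\theta$. By \eqref{metric} it
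preserves $g$ and the $\omega_a$.

By general position, $M$ and $Q$ are the metric completions of $M'$ and $Q'$. So
$f$ extends to a distance-preserving bijection $M\to Q$. Such a map between
Riemannian manifolds is a smooth isometry \cite{MS}. By continuity it is
equivariant and preserves $\mu$ and the $\omega_a$. Hence $M\simeq Q$, which is
the first assertion of the theorem.

\medskip
\emph{The three cases.} Let $K_0=K\cap(T^d\times\R^m)$. The map $\beta$ sends
$T^d\times\R^m$ onto $T_0$, and restricts to an isomorphism $T^s\to T_0$. So
$K_0$ is the graph of a homomorphism $T^{d-s}\times\R^m\to T^s$. Its derivative
is injective on $\R^m$, because $w_1,\dots,w_m$ are independent. Thus
$K_0\simeq T^{d-s}\times\R^m$ acts as described in Remark 1.

The equations \eqref{level} with $j>m$ impose no condition on $(q,h)$. Therefore
\[
Y/K_0=N\times\HH^{n-s},
\]
where $N^{4s}$ is the hyperk\"ahler quotient of $\HH^d\times\HH^m$ by $K_0$ which
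the above construction gives with $T_0$ in place of $G$. Away from a set of
codimension at least $3$, $N$ is a principal $T_0$-bundle over a simply connected
base. So $\pi_1(N)$ is generated by loops in one orbit. These loops are
contractible, since the orbit can be moved along a path to the $T_0$-fixed point
given by $q_1=\dots=q_s=0$. Hence $N$ is simply connected.

The group $K/K_0$ is the kernel of the covering $T_0\times\R^{n-s}\to G$. It is
thus the graph of a homomorphism $\tau:\Gamma\to T_0$, where $\Gamma$ is the
kernel of the covering $\R^{n-s}\to G/T_0$. Now $G/T_0\simeq T^l\times\R^p$ with
$l=n-p-s$, so $\Gamma$ is a lattice in an $l$-dimensional subspace of $\R^{n-s}$.
Splitting off the orthogonal complement of this subspace, we obtain
\[
M\simeq(M_1\times\HH^l)/\Gamma,\qquad M_1=N\times\HH^p,\qquad
\pi_1(M)\simeq\Gamma\simeq\Z^l.
\]
If $M$ is simply connected, then $l=0$, and this is (i) or (ii) according as
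$p=0$ or $p>0$. Otherwise it is the isomorphism in (iii), and $M$ has the same
Riemannian universal cover as $M_1\times(\HH^l/\Gamma)$. Finally, extend $\tau$ to
a Lie group homomorphism $\R^l\to T_0$. The map
$(z,h)\mapsto(\tau(\operatorname{Re}h)^{-1}z,h)$ of $M_1\times\HH^l$ descends to a
diffeomorphism $M\to M_1\times(\HH^l/\Gamma)$. It commutes with $\R^p$, and is
equivariant for the automorphism $(t,a)\mapsto(t\tau(a)^{-1},a)$ of
$T_0\times\R^l$. This completes the proof of (iii).\qed

\end{document}
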